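\documentclass[a4paper, reqno]{amsart}
\usepackage{hyperref,url}
\usepackage{a4wide}
\usepackage{amsthm, amssymb, amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\semi}{m_1}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\sgn{sgn}

\title[The semi-circle law for dislocations by projections]{The semi-circle law for a nonlocal dislocation energy:\\ a proof by projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mora, Rondi and Scardia that the energy of positive edge dislocations in the plane, with quadratic confinement, has the \emph{semi-circle law} on the vertical axis as its unique minimiser. We show that the energy of every measure is an \emph{average} of the one-dimensional Log-gas energies of its oblique projections onto that axis. Minimality, uniqueness and the Euler-Lagrange conditions can all be read off this identity. The identity also shows that, for every $n$, the optimal configuration of $n$ dislocations is exactly a vertical wall.
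\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the minimisation, over probability measures $\mu\in\PP(\R^2)$, of the energy
\begin{equation}\label{ce}
I(\mu)=\iint_{\R^2\times\R^2}K(x,y)\,d\mu(x)\,d\mu(y),\qquad K(x,y):=V(x-y)+\frac{|x|^2+|y|^2}2,
\end{equation}
where
$$
V(x):=-\log|x|+\frac{x_1^2}{|x|^2}\quad\text{for }x=(x_1,x_2)\neq0,\qquad V(0):=+\infty.
$$
The potential $V$ governs the interaction of two edge dislocations with Burgers vector $\mathbf{e_1}$, and $I$ is the mean-field counterpart of the particle energy
\begin{equation}\label{de}
w_n(x^1,\dots,x^n)=\sum_{i\neq j}V(x^i-x^j)+n\sum_i|x^i|^2.
\end{equation}
Such dislocations had long been expected to line up in vertical walls. Mora, Rondi and Scardia \cite{MRS} confirmed this for $I$, by proving that its only minimiser is
$$
\semi:=\delta_0\otimes\sigma,\qquad d\sigma(a):=\frac1\pi\sqrt{(2-a^2)_+}\,da.
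$$
Here $\sigma$ is Wigner's semi-circle law, classically known (see, e.g., \cite{SaTo}) to minimise over $\PP(\R)$ the Log-gas energy
\begin{equation}\label{J}
J(\nu)=\iint_{\R\times\R}k(a,b)\,d\nu(a)\,d\nu(b),\qquad k(a,b):=-\log|a-b|+\frac{a^2+b^2}2.
\end{equation}

The proof in \cite{MRS} establishes that a minimiser exists and has compact support, that $I$ is strictly convex, and that the Euler-Lagrange conditions characterise the minimiser. These conditions are then checked for $\semi$ by a computation in the complex plane. The later proofs \cite{CMMRSV,MMRSV1,MMRSV2,CS,Mora} cover more general kernels and check the conditions in other ways, but they too pass through convexity and the sufficiency of the Euler-Lagrange conditions. Here we compare $I(\mu)$ with $I(\semi)$ directly.

\subsection{Approach and main results}
For $t\in\R$ let
$$
p_t(x):=x_2+tx_1
$$
be the height at which the line through $x$ with direction $(1,-t)$ meets the vertical axis. We choose $t$ at random, according to the probability measure
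$$
d\rho(t):=\frac2\pi\,\frac{dt}{(1+t^2)^2}.
$$
With this choice the interaction and the confinement in \eqref{ce} are \emph{both} averages of their one-dimensional versions. We write $(p_t)_\#\mu$ for the image of $\mu$ under $p_t$.

\begin{theorem}\label{thm:av}
For all $x,y\in\R^2$ we have
\begin{equation}\label{avK}
K(x,y)=\int_\R k\big(p_t(x),p_t(y)\big)\,d\rho(t).
\end{equation}
Consequently, for every $\mu\in\PP(\R^2)$,
\begin{equation}\label{avI}
I(\mu)=\int_\R J\big((p_t)_\#\mu\big)\,d\rho(t).
\end{equation}
\end{theorem}

Every $p_t$ sends $\semi$ to $\sigma$. Thus $\semi$ minimises the integrand in \eqref{avI} for all $t$ at once, and it is easily seen to be the only measure that does so. This is how we obtain the main theorem of \cite{MRS}.

\begin{theorem}\label{thm:main}
The measure $\semi$ is the unique minimiser of $I$ in $\PP(\R^2)$. Moreover, with $c:=\frac12+\frac12\log2$, we have $I(\semi)=c+\frac14$ and
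\begin{align}
&(V\ast\semi)(x)+\frac{|x|^2}2=c\qquad\text{for every }x\in\supp\semi,\label{EL-eq}\\
&(V\ast\semi)(x)+\frac{|x|^2}2>c\qquad\text{for every }x\in\R^2\setminus\supp\semi.\label{EL-ineq}
\end{align}
\end{theorem}

The proof of Theorem~\ref{thm:av} amounts to computing one residue. The only other ingredient of Theorem~\ref{thm:main} is the classical result on the line, which we also prove in full (Lemma~\ref{lem:1d}). No existence theorem, Fourier transform, convexity of the energy, or notion of capacity is needed.

\subsection{Discussion}
The closest earlier work is that of Carrillo and Shu \cite{CS}, to whom the idea of writing an anisotropic kernel as a superposition of one-dimensional kernels is due. They derive such decompositions from the Fourier transform of Riesz-type kernels, and reach the logarithmic case as a limit. Up to a change of variable, formula \eqref{avV} below is a decomposition of their type for $V$. They use the decomposition, together with the one-dimensional minimiser, to show that a suitable elliptic or one-dimensional candidate solves the Euler-Lagrange conditions, and they conclude by convexity. Projections of ellipses onto lines are used in a similar way in \cite{CMS}.

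What we add is the observation that, if the projections are normalised so as to fix the vertical axis, then the weight that reproduces $V$ also reproduces $|x|^2$. The whole energy of an \emph{arbitrary competitor} then splits into copies of one and the same functional $J$. This is what makes the general variational theory unnecessary.

The other proofs follow different routes. In \cite{CMMRSV} the anisotropic term is given a weight $\alpha$, the potential of an ellipse is computed in the whole plane, and $\semi$ appears as the limit of ellipses as $\alpha\to1^-$. In \cite{MMRSV1,MMRSV2} the computation outside the support is replaced by maximum principles that exploit the biharmonicity of the potential, and \cite{Mora} relies on Fourier inversion. Biharmonicity is visible in our argument too, since $\rho$ is the Poisson kernel of the bilaplacian in a half-plane, for zero normal derivative.

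We claim no novelty for Lemma~\ref{lem:1d}. The last step of its proof is the monotone transport argument of Popescu \cite{Pop} and of Ledoux and Popescu \cite{LP} for the free Talagrand inequality of Biane and Voiculescu \cite{BV}.

\subsubsection{Extensions and open questions}
Since \eqref{avK} holds pointwise, it applies equally well to finitely many particles. In Corollary~\ref{cor:discrete} we determine in this way the minimisers of $w_n$ for every $n$. These were left undetermined in \cite{MRS}, and we have not found them elsewhere. On the other hand, the method is tied to the confinement. For instance, $\rho$ has no fourth moment, so our argument says nothing about the confinement $|x|^4$.

\subsection{Plan of the paper}
Section~\ref{sec:2} contains the proof of Theorem~\ref{thm:av} and the one-dimensional lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:3}, which ends with two by-products of \eqref{avK}.

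\section{Reduction of $I$ to one dimension}\label{sec:2}

We agree that $k(a,a)=+\infty$. Since $\log r\le r^2/(2e)$ for $r>0$, and $(a-b)^2\le2(a^2+b^2)$, we have
\begin{equation}\label{kpos}
k(a,b)\ge\Big(\frac12-\frac1e\Big)(a^2+b^2)\ge0.
\end{equation}
The same estimate gives $K\geq0$. Hence $I$ and $J$ are well defined on all probability measures, with values in $[0,+\infty]$, and Tonelli's theorem applies to all integrals of $k$ and $K$ below.

\subsection{The averaging formula}

\begin{proof}[Proof of Theorem~\ref{thm:av}]
The measure $\rho$ is even, and the substitution $t=\tan\theta$ gives $\int d\rho=\int t^2\,d\rho=1$. Therefore
\begin{equation}\label{avQ}
\int_\R p_t(x)^2\,d\rho(t)=|x|^2\qquad\text{for every }x\in\R^2.
\end{equation}
We claim that also
\begin{equation}\label{avV}
-\int_\R\log|p_t(x)|\,d\rho(t)=V(x)\qquad\text{for every }x\in\R^2.
\end{equation}
This is clear if $x_1=0$, since then $p_t(x)=x_2$. Replacing $x$ by $\lambda x$, with $\lambda\neq0$, subtracts $\log|\lambda|$ from both sides, so it remains to consider $x=(1,s)$ with $s\in\R$.

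Let $h(t):=\log(s+t)$, with argument in $[0,\pi]$ on the closed upper half-plane. We integrate $\frac2\pi h(t)(1+t^2)^{-2}$ around a large upper half-disc, indented at $t=-s$. The contributions of the two arcs vanish in the limit, and the only pole inside is the double pole at $t=i$. Thus
$$
\int_\R h\,d\rho=4i\,\frac{d}{dt}\frac{h(t)}{(t+i)^2}\bigg|_{t=i}=h(i)-ih'(i)=\log(s+i)-\frac{i}{s+i}.
$$
The real part of the right-hand side is $\frac12\log(1+s^2)-\frac1{1+s^2}=-V(1,s)$, which proves \eqref{avV}.

As $p_t$ is linear, \eqref{avQ} and \eqref{avV} give \eqref{avK}. Integrating \eqref{avK} against $\mu\otimes\mu$ gives \eqref{avI}.
\end{proof}

\subsection{The energy on the line}
The substitution $b=\sqrt2\cos\theta$, $\theta\in(0,\pi)$, turns $d\sigma(b)$ into $\frac1\pi(1-\cos2\theta)\,d\theta$. In particular, $\sigma$ is a probability measure and $\int b^2\,d\sigma=\frac12$. We set
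$$
f(a):=\frac{a^2}2-\int_\R\log|a-b|\,d\sigma(b),\qquad\text{so that}\qquad\int_\R k(a,b)\,d\sigma(b)=f(a)+\frac14.
$$
The following facts are classical. A reader who knows them can go straight to Section~\ref{sec:3}.

\begin{lemma}[The semi-circle law on the line]\label{lem:1d}
Let $c=\frac12+\frac12\log2$.
\begin{itemize}
\item[(i)] We have $f=c$ on $[-\sqrt2,\sqrt2]$ and $f>c$ elsewhere.
\item[(ii)] We have $J(\nu)\ge J(\sigma)=c+\frac14$ for every $\nu\in\PP(\R)$, with equality only if $\nu=\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step~1: The Cauchy transform of $\sigma$.}
For real $z>\sqrt2$, writing $b=\sqrt2\cos\theta$ and $2-b^2=(z^2-b^2)-(z^2-2)$, we find
$$
G(z):=\int_\R\frac{d\sigma(b)}{z-b}=\frac1\pi\int_0^\pi\frac{2-b^2}{z-b}\,d\theta=z-\frac{z^2-2}\pi\int_0^\pi\frac{d\theta}{z-\sqrt2\cos\theta}=z-\sqrt{z^2-2}.
$$
By analytic continuation, $G(z)=z-(z-\sqrt2)^{1/2}(z+\sqrt2)^{1/2}$ for $\Im z>0$, with principal square roots. This expression extends continuously to $\Im z\geq0$. Hence, as $\e\to0^+$,
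\begin{equation}\label{R}
R_\e(a):=\Re\, G(a+i\e)=\int_\R\frac{a-b}{(a-b)^2+\e^2}\,d\sigma(b)\ \longrightarrow\ a-\sgn(a)\sqrt{(a^2-2)_+}
\end{equation}
locally uniformly in $a\in\R$.\smallskip

\noindent
\textit{Step~2: Proof of (i).}
The function $R_\e$ is the derivative of $a\mapsto\int\log|a+i\e-b|\,d\sigma(b)$. Integrating from $0$ to $a$ and letting $\e\to0^+$, we obtain from \eqref{R} and monotone convergence that
$$
f(a)=f(0)+\int_0^{|a|}\sqrt{(r^2-2)_+}\,dr.
$$
Since $\int_0^\pi\log|\cos\theta|\,d\theta=-\pi\log2$ and, by parts, $\int_0^\pi\cos2\theta\,\log|\cos\theta|\,d\theta=\frac\pi2$, we have
$$
f(0)=-\frac1\pi\int_0^\pi(1-\cos2\theta)\log|\sqrt2\cos\theta|\,d\theta=c.
$$
This proves (i), and also that $J(\sigma)=\int(f+\frac14)\,d\sigma=c+\frac14$.\smallskip

\noindent
\textit{Step~3: Proof of (ii).}
We may assume $J(\nu)<+\infty$. Let $T:(-\sqrt2,\sqrt2)\to\R$ be the quantile function of $\nu$ composed with the distribution function of $\sigma$. Then $T$ is non-decreasing, $T_\#\sigma=\nu$, and $T\in L^2(\sigma)$ by \eqref{kpos}. For $a\neq b$ let
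$$
q(a,b):=\frac{T(a)-T(b)}{a-b}\ge0.
$$
By symmetry in $a$ and $b$,
$$
\iint q(a,b)\,\frac{(a-b)^2}{(a-b)^2+\e^2}\,d\sigma(a)\,d\sigma(b)=2\int T(a)R_\e(a)\,d\sigma(a).
$$
Letting $\e\to0^+$, with monotone convergence on the left and \eqref{R} on the right, we get $\iint q\,d\sigma\,d\sigma=2\int aT(a)\,d\sigma(a)$. Now $-\log q\ge1-q$ implies
$$
k\big(T(a),T(b)\big)\ge k(a,b)+1-q(a,b)+\frac{T(a)^2-a^2}2+\frac{T(b)^2-b^2}2.
$$
We integrate against $\sigma\otimes\sigma$ and use $1=2\int a^2\,d\sigma$ to conclude that
$$
J(\nu)\ge J(\sigma)+\int\big(T(a)-a\big)^2\,d\sigma(a).
$$
The last integral vanishes only if $T$ is the identity $\sigma$-a.e., in which case $\nu=\sigma$.
\end{proof}

\section{The minimiser of $I$: Proof of the semi-circle law}\label{sec:3}

\subsection{The vertical wall}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p_t(0,b)=b$, we have $(p_t)_\#\semi=\sigma$ for every $t$.\smallskip

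\noindent
\textit{Step~1: Minimality.}
By \eqref{avI} and Lemma~\ref{lem:1d}(ii), every $\mu\in\PP(\R^2)$ satisfies
$$
I(\mu)=\int_\R J\big((p_t)_\#\mu\big)\,d\rho(t)\ge J(\sigma)=I(\semi)=c+\frac14.
$$

\noindent
\textit{Step~2: Uniqueness.}
If equality holds, then $(p_t)_\#\mu=\sigma$ for $\rho$-a.e.\ $t$, and in particular along a sequence $t_j\to+\infty$. Hence $\mu$-a.e.\ $x$ satisfies $|x_2+t_jx_1|\le\sqrt2$ for all $j$, which forces $x_1=0$. So $\mu=\delta_0\otimes\nu$ for some $\nu\in\PP(\R)$, and $\nu=(p_{t_1})_\#\mu=\sigma$.\smallskip

\noindent
\textit{Step~3: The Euler-Lagrange conditions.}
Integrating \eqref{avK} against $d\semi(y)$ and subtracting $\frac14$ from both sides, we find
$$
(V\ast\semi)(x)+\frac{|x|^2}2=\int_\R f(x_2+tx_1)\,d\rho(t)\qquad\text{for every }x\in\R^2.
$$
By Lemma~\ref{lem:1d}(i) the integrand is at least $c$. If $x\in\supp\semi=\{0\}\times[-\sqrt2,\sqrt2]$, it equals $c$ for all $t$. Otherwise $|x_2+tx_1|>\sqrt2$ for all large $t$, and the integrand exceeds $c$ on a set of positive $\rho$-measure. This proves \eqref{EL-eq} and \eqref{EL-ineq}.
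\end{proof}

\subsection{Two by-products}
Nothing in this subsection is needed for Theorem~\ref{thm:main}. We first run the same argument for $n$ particles. Recall that the Hermite polynomial $H_n$ has $n$ simple real zeros and solves $H_n''(a)-2aH_n'(a)+2nH_n(a)=0$.

\begin{corollary}\label{cor:discrete}
Let $n\ge2$, and let $z_1<\dots<z_n$ be the zeros of $P(a):=H_n(\sqrt n\,a)$. Up to relabelling, the unique minimiser of $w_n$ is given by $x^i=(0,z_i)$, $i=1,\dots,n$.
\end{corollary}

\begin{proof}
Let $E(a_1,\dots,a_n):=-\sum_{i\neq j}\log|a_i-a_j|+n\sum_ia_i^2$. We recall the argument of Stieltjes (see \cite[Section~6.7]{Sz}). The function $E$ is symmetric, and strictly convex on $\{a_1<\dots<a_n\}$. The point $(z_1,\dots,z_n)$ is critical for $E$, because
$$
\sum_{j:\,j\neq i}\frac2{z_i-z_j}=\frac{P''(z_i)}{P'(z_i)}=2nz_i.
$$
Hence the minimisers of $E$ are exactly the permutations of $(z_1,\dots,z_n)$. By \eqref{avQ} and \eqref{avV},
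$$
w_n(x^1,\dots,x^n)=\int_\R E\big(p_t(x^1),\dots,p_t(x^n)\big)\,d\rho(t)\ge E(z_1,\dots,z_n).
$$
Equality holds if and only if $\{p_t(x^1),\dots,p_t(x^n)\}=\{z_1,\dots,z_n\}$ for a.e.\ $t$. Taking $t$ large, we see that this means that every $x^i$ lies on the vertical axis and that the heights are the $z_i$.
\end{proof}

\begin{remark}[Strict convexity of $I$]
Formula \eqref{avK} also yields the convexity inequality \cite[Theorem~1.1]{MRS}. It can be stated as follows: if $\mu_0,\mu_1\in\PP(\R^2)$ have compact support and finite energy, then
\begin{equation}\label{cvx}
2\iint K\,d\mu_0\,d\mu_1\le I(\mu_0)+I(\mu_1),
\end{equation}
with equality only if $\mu_0=\mu_1$. (The quadratic terms on the two sides cancel.) To see this, let $\nu_i^t:=(p_t)_\#\mu_i$. These measures have compact support and, by \eqref{avI}, finite energy for a.e.\ $t$. By \cite[Lemma~I.1.8]{SaTo}, the difference of two compactly supported probability measures of finite logarithmic energy has non-negative logarithmic energy, which is zero only if the two measures agree. Thus $2\iint k\,d\nu_0^t\,d\nu_1^t\le J(\nu_0^t)+J(\nu_1^t)$ for a.e.\ $t$, and integration against $\rho$ gives \eqref{cvx}. In the case of equality we have $\nu_0^t=\nu_1^t$ for a.e.\ $t$. The characteristic functions of $\mu_0$ and $\mu_1$ then agree on almost every line through the origin, hence everywhere by continuity, and so $\mu_0=\mu_1$.
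\end{remark}

\end{document}
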